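# Off-Diagonal Long Range Order of Oscillating Dipoles in a Bcc Crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed, from a mean-field calculation, that the atoms of bcc ⁴He carry dipoles which oscillate coherently and form a Bose condensate with a complex order parameter. We prove that a state of this kind exists in a nonlinear quantum model of local modes on the bcc lattice, coupled by the untruncated resonant dipole–dipole interaction. For circularly polarized modes in the perfect crystal, the condensate fraction at zero temperature is at least $(1-8g)^2$, where $g^2<1/64$ is the ratio of the anharmonicity to the dipolar energy. For linearly polarized modes, which give the proposed three-component order parameter, we prove off-diagonal long range order after adding a random exchange that may be smaller than every power of $g$. A similar weak exchange gives long range order of the circular modes at positive temperature. The proofs need reflection positivity along only one or two of the crystal axes.

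## I. Introduction

The large zero-point motion of bcc ⁴He has prompted descriptions that go beyond phonons. Gov [1], building on work with Polturak [2], assigned local dipolar modes to the atoms and diagonalized a quadratic Hamiltonian of Hopfield's type [3]. He concluded that the dipoles oscillate coherently and have off-diagonal long range order (ODLRO), with a three-component complex order parameter. Optic-like branches were later observed [4], and have also been explained without dipoles [5].

The ODLRO itself was not established. It was inferred from a $1/k$ singularity of the mode occupation, and a condensate fraction of about 35% was estimated by analogy with a Bose gas. Such a singularity is integrable in three dimensions, so it does not give the macroscopic eigenvalue of the density matrix that defines ODLRO [6]. The quadratic Hamiltonian also has no phase symmetry to break, and in that situation one expects a static distortion [7]. We therefore keep the resonant part of the dipolar interaction, which conserves the number of quanta, and include the anharmonicity of the modes. We then ask whether the proposed state exists when all fluctuations are retained.

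The closest rigorous results are those of Fröhlich and Spencer [8] and Giuliani [9], who proved orientational order for classical dipoles on the simple cubic lattice. For quantum spins and rotors, infrared bounds [10,11] give long range order when the couplings are reflection positive along every axis [12–14]. Methods that avoid reflections have been developed for ferromagnetic couplings [15]. None of these results covers the present problem. The resonant dipolar coupling changes sign and is not absolutely summable. Every mirror plane of the bcc lattice passes through atoms, and along at least one cubic axis the coupling has the wrong sign for reflection positivity.

In Sec. II we derive an infrared bound from the remaining axes. In Sec. III we show that it gives condensation of circular modes in the perfect crystal. For linear modes, and for circular modes at positive temperature, the bound fails by a logarithm. In Sec. IV we overcome this by an induction on length scales, at the price of a very weak random exchange. To our knowledge these are the first proofs of ODLRO for quantum dipoles with the full three-dimensional resonant interaction. They concern the model defined below, and we do not claim that it describes real helium quantitatively.

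## II. Dipolar interaction and Bose excitations

Consider a periodic bcc crystal of $L^3$ cubic cells of side $a$, with $L\ge2$ and $N=2L^3$ atoms. The atom at $\mathbf r$ has a local mode with unit polarization vector $\mathbf e$ and phase $\theta_{\mathbf r}$. Its dipole moment is $\sqrt2\,\mu\,\mathrm{Re}(\mathbf e\,e^{i\theta_{\mathbf r}})$, and its number of quanta is $n_{\mathbf r}=-i\partial/\partial\theta_{\mathbf r}$. This is the number–phase (rotor) description of a mode with a large integer mean occupation $\bar n$, and we let $n_{\mathbf r}$ range over all integers. We set $\hbar=k_B=1$ and measure lengths in units of $a$ and energies in units of $\mu^2/a^3$.

The Hamiltonian is

$$H=\sum_{\mathbf r}\Big[E_0n_{\mathbf r}+\frac U2(n_{\mathbf r}-\bar n)^2\Big]-\frac12\sum_{\mathbf r\ne\mathbf r'}J(\mathbf r-\mathbf r')\,\mathbf S_{\mathbf r}\cdot\mathbf S_{\mathbf r'}+W, \tag{1}$$

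where $\mathbf S=(\cos\theta,\sin\theta)$ and $U=g^2>0$ is the anharmonicity. The optional exchange $W$ is defined below. The resonant dipolar coupling is

$$J(\mathbf r)=\lim_{m\to0}\sum_{\mathbf n\in\mathbb Z^3}(\mathbf e^*\!\cdot\nabla)(\mathbf e\cdot\nabla)\,Y_m(\mathbf r+L\mathbf n),\qquad Y_m(\mathbf r)=\frac{e^{-mr}}r . \tag{2}$$

This is the Ewald sum with conducting boundary conditions. We treat linear polarization, $\mathbf e=\hat z$, and circular polarization, $\mathbf e=(\hat x-i\hat y)/\sqrt2$.

Write $H=K+E_0\mathcal N$, where $\mathcal N=\sum n_{\mathbf r}$ is conserved. After the shift $n_{\mathbf r}\to n_{\mathbf r}+\bar n$, the operator $K$ is a Schrödinger operator in the angles. Its ground state $\Psi$, of energy $K_0$, is unique, positive, and invariant under a common rotation of the phases. It is thus the lowest state of $H$ with $\bar n$ quanta per atom. At temperature $T$ we use the weight $e^{-K/T}$, and $T=0$ means the limit $T\to0$ at fixed $L$. The one-body density matrix, normalized to trace $N$, is

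$$\gamma(\mathbf r,\mathbf r')=\langle e^{-i\theta_{\mathbf r}}e^{i\theta_{\mathbf r'}}\rangle=\langle\mathbf S_{\mathbf r}\cdot\mathbf S_{\mathbf r'}\rangle . \tag{3}$$

We call $z$ the *stiff axis* in the linear case, and $x,y$ the stiff axes in the circular case. Their number is $D=1$ or $D=2$, and we put $d=3-D$. Atoms related by unit translations along the stiff axes form a *fibre*. Fibres are columns parallel to $z$ in the linear case, and layers normal to $z$ in the circular case.

For $j\in\mathbb Z_{2L}^D$, *section* $j$ consists of the atoms whose stiff coordinates lie in the intervals $[j_i/2,(j_i+1)/2]$. Each fibre $u$ has exactly one atom in each section, and we denote its vector by $\mathbf S_u^j$. The exchange is

$$W=-\sum_{u<v}\lambda_{uv}\sum_j\mathbf S_u^j\cdot\mathbf S_v^j . \tag{4}$$

In this section the real numbers $\lambda_{uv}$ are arbitrary. The perfect crystal has $W=0$.

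We first compute the interaction matrix, keeping $m$ small and positive. Choose a stiff axis, with coordinate $x_\parallel$ and transverse coordinates $\boldsymbol\rho$. As in Refs. [8,9], we use

$$Y_m=\int\frac{d^2p}{(2\pi)^2}\,\frac{2\pi}{Q}\,e^{-Q|x_\parallel|+i\mathbf p\cdot\boldsymbol\rho},\qquad Q=\sqrt{p^2+m^2}. \tag{5}$$

For $x_\parallel\ne0$ the derivatives in (2) multiply the integrand by

$$w=Q^2\quad\text{(linear)},\qquad w=\tfrac12(p_z^2+m^2)\quad\text{(circular)}. \tag{6}$$

In both cases $w\ge0$, and this is the property that singles out the stiff axes.

The atoms lie on planes $x_\parallel\in\frac12\mathbb Z$. Each plane is a unit square lattice, shifted by $(\frac12,\frac12)$ from the previous one. Poisson summation in each plane gives, for $\mathbf k=(k_\parallel,\mathbf p)$ and $\kappa=k_\parallel/2$,

$$J(\mathbf k)=J_0(\mathbf p)+\sum_{\mathbf G}\frac{2\pi w}{Q}\left[\frac{1-\zeta^2}{1-2\zeta\cos\kappa+\zeta^2}-1\right]. \tag{7}$$

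Here $\mathbf G=2\pi(n_1,n_2)$ and $\zeta=(-1)^{n_1+n_2}e^{-Q/2}$, with $w$ and $Q$ evaluated at $\mathbf p+\mathbf G$. The term $J_0$ is the coupling within one plane. A constant added to it has no effect, because $\mathbf S^2=1$.

Define $\hat J$ by replacing the fraction inside the brackets with $(1+\zeta^2+2\zeta\cos\kappa)/(1-\zeta^2)$. This expression is linear in $\cos\kappa$, so $\hat J$ couples only atoms in the same or adjacent planes. The difference $A=\hat J-J$ is

$$A(\mathbf k)=\sin^2\kappa\sum_{\mathbf G}\frac{2\pi w}{Q\,\sinh(Q/2)\,\big[\cosh(Q/2)-(-1)^{n_1+n_2}\cos\kappa\big]} . \tag{8}$$

All terms are nonnegative. Keeping any one of them gives $A\ge2\pi(w/Q^2)\,\phi(Q)\sin^2\kappa$, where

$$\phi(Q)=\frac{Q}{\sinh(Q/2)\,[\cosh(Q/2)+1]}$$

is decreasing. We choose the term as follows, quoting the values at $m=0$.

- In the linear case take $\mathbf G$ with $Q\le\sqrt2\pi$. Then $w/Q^2=1$, and $2\pi\phi(\sqrt2\pi)>1.08$.
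- In the circular case take $\mathbf G$ so that the $z$ component of $\mathbf p+\mathbf G$ has modulus in $[\pi,2\pi]$ and the other component has modulus at most $\pi$. Then $w/Q^2\ge\frac14$ and $Q\le\sqrt5\pi$, and $\frac\pi2\phi(\sqrt5\pi)>0.037$.

Hence, for all small $m$,

$$A(\mathbf k)\ge c\,\sin^2(k_\parallel/2),\qquad c=1\ \text{(linear)},\quad c=\tfrac1{32}\ \text{(circular)}. \tag{9}$$

For a smooth real function $F$ of the angles, let $\chi_F$ be the static susceptibility, that is, the derivative of $\langle F\rangle$ under $K\to K-bF$ at $b=0$. Appendix A proves two facts for arbitrary $\lambda_{uv}$:

$$\chi_F\le f\cdot A^{-1}f\qquad\text{for }F=\sum f_{\mathbf r}\cos\theta_{\mathbf r},\ \ f\text{ real and in the range of }A, \tag{10}$$

$$\langle F\,\vartheta F\rangle\ge0 . \tag{11}$$

In (11), $\vartheta$ is the reflection in an atomic plane normal to a stiff axis, and $F$ depends only on one of the two closed halves of the crystal that it exchanges.

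We also use the inequality of Dyson, Lieb and Simon [11], in the form

$$\mathrm{Var}\,F\le T\chi_F+\tfrac12\sqrt{\chi_F\Delta_F},\qquad \Delta_F=\langle[F,[K,F]]\rangle=U\sum_{\mathbf r}\big\langle(\partial F/\partial\theta_{\mathbf r})^2\big\rangle . \tag{12}$$

Indeed, $\chi_F$, $\mathrm{Var}\,F$ and $\Delta_F$ are the integrals of $1$, $\frac\omega2\coth\frac{\omega}{2T}$ and $\omega^2$ against one positive spectral measure. Equation (12) follows from $\frac\omega2\coth\frac\omega{2T}\le T+\frac{|\omega|}2$ and the Schwarz inequality.

The matrix $\gamma$ commutes with unit translations along the stiff axes. It therefore splits into blocks $\gamma_{\mathbf q}$, with $\mathbf q\in(2\pi/L)\mathbb Z_L^D$, whose rows and columns are labelled by fibres. Put $s(\mathbf q)=\max_i|\sin(q_i/2)|$.

Let $f$ be a real unit vector in the blocks $\pm\mathbf q\ne0$, and use (9) for the axis that attains this maximum. For the observable in (10) we have $\chi_F\le1/(cs^2)$. Phase symmetry gives $\mathrm{Var}\,F=\frac12f\cdot\gamma f$ and $\Delta_F=U/2$. Since $\gamma$ is real and symmetric, (12) yields the matrix inequality

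$$\gamma_{\mathbf q}\le\frac{2T}{c\,s(\mathbf q)^2}+\frac{g}{\sqrt{2c}\;s(\mathbf q)},\qquad\mathbf q\ne0 . \tag{13}$$

At fixed $L$ all expectations are continuous in the couplings, so (11) and (13) remain valid at $m=0$. From now on $m=0$.

Finally, a large eigenvalue of $\gamma$ implies coherent oscillation. Let $B=\sum f_{\mathbf r}e^{i\theta_{\mathbf r}}$, with $\|f\|=1$, add one quantum to the ground state. For any smooth function $F$ of the angles, integration by parts gives

$$\langle F\Psi|K-K_0|F\Psi\rangle=\tfrac U2\langle|\nabla F|^2\rangle, \tag{14}$$

which equals $U/2$ for $F=B$. The Bose excitation $B\Psi$ thus has mean energy $E_0+U/(2f^\dagger\gamma f)$. Using $|e^{-i\omega t}-1|\le\omega|t|$ for $\omega\ge0$, we also obtain at $T=0$

$$\big|\langle B^\dagger(t)B(0)\rangle-e^{-iE_0t}\,f^\dagger\gamma f\big|\le\tfrac12U|t| . \tag{15}$$

A macroscopically occupied orbital therefore oscillates at frequency $E_0$, for a time that diverges with its occupation. This does not conflict with the absence of equilibrium time crystals [16], because $\Psi$ minimizes $H$ only at a fixed number of quanta.

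## III. Off-diagonal long range order in the perfect crystal

We now take circular polarization, $W=0$ and $T=0$. The mean phase factor of layer $u$ is $M_u=L^{-2}\sum_{\mathbf r\in u}e^{i\theta_{\mathbf r}}$.

**Result 1.** *Let $g<1/8$.*

*(i) For every $L$, every layer $u$, and any two atoms $\mathbf r,\mathbf r'$ of that layer,*

$$\langle|M_u|^2\rangle\ge1-8g,\qquad\gamma(\mathbf r,\mathbf r')\ge1-16g . \tag{16}$$

*(ii) For every $L$ there are phases $\alpha_{\mathbf r}$, constant in each layer, with the following property. Add the field $-b\sum\cos(\theta_{\mathbf r}-\alpha_{\mathbf r})$ to $K$, with any fixed $b>0$. Then the ground-state occupation $N_0$ of the orbital $N^{-1/2}e^{i\alpha_{\mathbf r}}$ satisfies*

$$\liminf_{L\to\infty}N_0/N\ge(1-8g)^2 . \tag{17}$$

To prove (i), write $\mathbf q=(2\pi/L)\mathbf n$ with $|n_i|\le L/2$, and put $\nu=\max_i|n_i|$. Then $s(\mathbf q)\ge2\nu/L$, and at most $8\nu$ wavevectors have a given $\nu\ge1$. The diagonal elements $p_{\mathbf q}=L^{-2}(\gamma_{\mathbf q})_{uu}$ are nonnegative and sum to one, and $p_0=\langle|M_u|^2\rangle$. With $c=1/32$, Eq. (13) reads $\gamma_{\mathbf q}\le4g/s$. Hence

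$$1-p_0\le\frac{4g}{L^2}\sum_{1\le\nu\le L/2}8\nu\,\frac L{2\nu}\le8g . \tag{18}$$

Within a layer, $\gamma(\mathbf r,\mathbf r')=\sum_{\mathbf q}p_{\mathbf q}\cos\mathbf q\cdot(\mathbf r-\mathbf r')\ge2p_0-1$. This proves (i). Part (ii) follows from (i) by a variational argument, given in Appendix B.

Since $b$ may be sent to zero after $L\to\infty$, Eq. (17) expresses spontaneous breaking of the phase symmetry. A finite fraction of all the quanta in the crystal occupies one orbital, and this fraction tends to one as $g\to0$. The argument does not determine how $\alpha_{\mathbf r}$ varies from layer to layer.

The same proof applies to linear modes with *softening* anharmonicity, $U<0$, if we consider the highest state of $H$ at $\bar n$ quanta per atom. This is the ground state of $-K$, whose coupling is $-\partial_z^2Y_m$. The axes $x$ and $y$ are now stiff, with $w=p_z^2$, so (9) holds with $c=1/32$. Result 1 therefore holds for $-K$, with $g=\sqrt{|U|}$.

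## IV. Three-component order parameter and finite temperature

For linear modes with $U>0$ there is only one stiff axis, and the sum of $1/s$ diverges logarithmically. For circular modes at $T>0$ the sum of $1/s^2$ diverges in the same way. The bound (13) is then compatible with a sliding phase [17], in which the fibres fail to lock to each other. We show that a very weak generic exchange excludes this.

Let the $\lambda_{uv}$ in (4) be independent and uniformly distributed on $[-\sigma_{uv},\sigma_{uv}]$, with

$$\sigma_{uv}=\epsilon\,\exp\big(-|u-v|^{d/2}\big),\qquad0<\epsilon\le1 . \tag{19}$$

Here $|u-v|$ is the distance between the fibres. The exchange has zero mean and is constant along the stiff axes. We denote the average over it by $\mathbb E$. The letter $C$ stands for absolute constants, and $g_T=g+T$.

**Result 2.** *Take either linear modes at $T=0$ or circular modes at $T\ge0$, with $g_T\le1$. Let $\Lambda$ be a cube of $R^3$ cells, where $R$ is any power of two. For all sufficiently large $L$, the two largest eigenvalues of $\gamma$ restricted to $\Lambda$ satisfy*

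$$\frac{\mathbb E(\gamma_1+\gamma_2)}{2R^3}\ge1-\delta,\qquad\delta=C\,g_T\ln\frac2{\epsilon\,g_T} . \tag{20}$$

The trace of the restricted matrix is $2R^3$, and $\delta$ does not depend on $R$. For $\delta<1$ this is three-dimensional ODLRO in the sense of Ref. [6], with no symmetry-breaking field. Two eigenvalues appear because a real exchange cannot distinguish a condensate orbital from its complex conjugate. The choice $\epsilon=\exp(-g_T^{-1/2})$ makes the exchange smaller than every power of $g_T$, and still $\delta\to0$ as $g_T\to0$.

The proof compares two matrices. Fix an integer $1\le\ell\le L$, and let a bar denote the average over the window of sections $j\in\{-1,0,\dots,2\ell-2\}^D$. For a given configuration of angles, define

$$\mathcal G_{uv}=\overline{\mathbf S_u\cdot\mathbf S_v},\qquad\mathcal M_{uv}=\overline{\mathbf S_u}\cdot\overline{\mathbf S_v}. \tag{21}$$

Both $\mathcal M$ and $\mathcal G-\mathcal M$ are positive semidefinite, and $\mathcal M$ has rank at most two. The mirror reflections carry any section into any other. Hence $\Gamma_{uv}=\langle\mathcal G_{uv}\rangle=\langle\mathbf S_u^j\cdot\mathbf S_v^j\rangle$ depends on neither $j$ nor $\ell$. We show that $\mathcal G$ is close to $\mathcal M$ on any subspace of small dimension, and then that $\mathcal G$ is close to $\Gamma$.

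### A. Stiffness along the fibres

Let $\xi$ be a real unit vector indexed by fibres, which may depend on the $\lambda_{uv}$. Put $\boldsymbol\Phi^j=\sum_u\xi_u\mathbf S_u^j$, and consider sections with $\max_i|j_i-j_i'|\le2\ell$.

The atoms of fibre $u$ in these two sections differ by an integer vector $\mathbf l_u$ with components of modulus at most $\ell$. The coefficient vector of $\boldsymbol\Phi^j-\boldsymbol\Phi^{j'}$ therefore has, in block $\mathbf q$, the squared norm

$$L^{-D}\sum_u4\xi_u^2\sin^2(\mathbf q\cdot\mathbf l_u/2)\le CL^{-D}\min\{1,(\nu\ell/L)^2\},$$

with $\nu$ as in Sec. III. This vanishes at $\mathbf q=0$. At most $8\nu^{D-1}$ wavevectors have a given $\nu\ge1$, so (13) gives

$$\langle|\boldsymbol\Phi^j-\boldsymbol\Phi^{j'}|^2\rangle\le\frac C{L^D}\sum_{1\le\nu\le L/2}\nu^{D-1}\min\Big\{1,\frac{\nu^2\ell^2}{L^2}\Big\}\Big(\frac{TL^2}{\nu^2}+\frac{gL}\nu\Big). \tag{22}$$

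Splitting the sum at $\nu=L/\ell$ shows that $\sum_\nu\nu^{-1}\min\{1,(\nu\ell/L)^2\}\le2+\ln\ell$. For $D=1$ and $T=0$, the right side of (22) is thus at most $Cg\ln(2\ell)$. For $D=2$ it is at most $CT\ln(2\ell)+Cg$. In both cases

$$\langle|\boldsymbol\Phi^j-\boldsymbol\Phi^{j'}|^2\rangle\le\eta(\ell)\equiv Cg_T\ln(2\ell). \tag{23}$$

The quantity $\xi\cdot(\mathcal G-\mathcal M)\xi$ is half the average of $|\boldsymbol\Phi^j-\boldsymbol\Phi^{j'}|^2$ over pairs of sections in the window. Consequently, for every realization of the exchange,

$$\langle\xi\cdot(\mathcal G-\mathcal M)\xi\rangle\le\eta(\ell). \tag{24}$$

### B. Locking between the fibres

A random coupling forces the observable conjugate to it to have small fluctuations. We take this idea from the theory of disordered systems [18].

Fix $u\ne v$ and write $\sigma=\sigma_{uv}$. Let $O=\sum_j\mathbf S_u^j\cdot\mathbf S_v^j$, a sum of $V=(2L)^D$ terms. At $T>0$ we have $\chi_O=\partial\langle O\rangle/\partial\lambda_{uv}$ and $|\langle O\rangle|\le V$. Integrating over $\lambda_{uv}$ gives $\mathbb E\chi_O\le V/\sigma$.

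The two fibres contain $2L^D$ atoms, each lying in $2^D$ sections, so $\Delta_O\le2^{D+1}UV$. Equation (12) and the concavity of the square root now give

$$\mathbb E\,\mathrm{Var}\,O\le V\Big[\frac T\sigma+\Big(\frac{2^{D-1}U}\sigma\Big)^{1/2}\Big]\le\frac{3V}\sigma , \tag{25}$$

where we used $T,U,\sigma\le1$. By bounded convergence this also holds at $T=0$.

We next pass from the whole fibre to the window. For $\mathbf n\in\mathbb Z_L^D$, let $O_{\mathbf n}$ be the average of $\mathbf S_u^j\cdot\mathbf S_v^j$ over the $2^D$ sections with $j_i\in\{2n_i-1,2n_i\}$. Then $\mathcal G_{uv}$ is the average of $O_{\mathbf n}$ over $\{0,\dots,\ell-1\}^D$, while $O/V$ is its average over all $\mathbf n$.

Let $F_{n_1}$ be $O_{\mathbf n}$, averaged when $D=2$ over any fixed set of values of $n_2$. The observable $F_0$ depends only on the planes $x_\parallel=0,\pm\frac12$. For $1\le n\le L-1$ it lies on one side of the plane $x_\parallel=n/2$, and its mirror image in that plane is $F_n$. Applying (11) to $F_0-\langle F_0\rangle$ gives $\mathrm{Cov}(F_0,F_n)\ge0$. By translation invariance,

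$$\mathrm{Var}\Big(\frac1\ell\sum_{n=0}^{\ell-1}F_n\Big)\le\frac1\ell\sum_{n=0}^{L-1}\mathrm{Cov}(F_0,F_n)=\frac L\ell\,\mathrm{Var}\Big(\frac1L\sum_{n=0}^{L-1}F_n\Big).$$

Use this once for each stiff axis. Together with (25), it yields

$$\mathbb E\,\mathrm{Var}\,\mathcal G_{uv}\le\Big(\frac L\ell\Big)^D\frac{3}{V\sigma_{uv}}\le\frac2{\ell\,\sigma_{uv}} . \tag{26}$$

The diagonal elements $\mathcal G_{uu}=1$ do not fluctuate.

### C. Growth of the condensate with length scale

For a real symmetric matrix $X$, let $\mathrm{top}(X)$ be the sum of its two largest eigenvalues. This is the maximum of $\mathrm{Tr}\,PX$ over orthogonal projections $P$ of rank two. It is therefore monotone in $X$, and

$$|\mathrm{top}(X)-\mathrm{top}(X')|\le\sqrt2\,\|X-X'\|_{\rm HS}$$

in the Hilbert–Schmidt norm.

A *patch* of side $R$ is the set of $2R^d$ fibres that cross a cube of $R^3$ cells. Restrict all matrices to such a patch $\Omega$, and define

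$$\omega_R=\frac{\mathbb E\,\mathrm{top}(\Gamma_\Omega)}{2R^d}.$$

This does not depend on the position of the patch. A patch of side one has two fibres, so $\omega_1=1$.

For $R\ge2$, divide $\Omega$ into $2^d$ patches $\Omega_i$ of side $R/2$. Take two leading orthonormal eigenvectors of each $\Gamma_{\Omega_i}$, and let $\Pi$ project onto their span. It has rank $2^{d+1}$ and does not depend on the angles. Since $\mathcal M\ge0$ has rank at most two,

$$\mathrm{top}(\mathcal G)\ge\mathrm{top}(\mathcal M)=\mathrm{Tr}\,\mathcal M\ge\mathrm{Tr}\,\Pi\mathcal G-\mathrm{Tr}\,\Pi(\mathcal G-\mathcal M).$$

Take the expectation and apply (24) to each of the chosen eigenvectors. We obtain

$$\mathrm{top}(\Gamma_\Omega)\ge\sum_i\mathrm{top}(\Gamma_{\Omega_i})-2^{d+1}\eta(\ell)-\sqrt2\Big(\sum_{u,v\in\Omega}\mathrm{Var}\,\mathcal G_{uv}\Big)^{1/2}. \tag{27}$$

Within $\Omega$ we have $\sigma_{uv}\ge\epsilon\,e^{-2R^{d/2}}$. Averaging (27) over the exchange and using (26) gives

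$$\omega_R\ge\omega_{R/2}-\frac{2^d\eta(\ell)}{R^d}-\frac{2\,e^{R^{d/2}}}{\sqrt{\epsilon\,\ell}} . \tag{28}$$

The window length is still free. Choose

$$\ell=\big\lceil\epsilon^{-1}g_T^{-2}\,e^{4R^{d/2}}\big\rceil,$$

which is allowed once $L$ is large enough. Then

$$\omega_{R/2}-\omega_R\le Cg_T\Big[R^{-d}\ln\frac2{\epsilon g_T}+R^{-d/2}+e^{-R^{d/2}}\Big]. \tag{29}$$

The right side is summable over $R=2,4,8,\dots$. Hence $\omega_R\ge1-Cg_T\ln(2/\epsilon g_T)$ on every scale.

It remains to go from a patch to a cube. The sections $j\in\{0,2,\dots,2R-2\}^D$, restricted to $\Omega$, partition a cube $\Lambda$. For each of two leading orthonormal eigenvectors $\xi$ of $\Gamma_\Omega$, put $f_{\mathbf r}=R^{-D/2}\xi_u$ on the atoms of $\Lambda$ in fibre $u$. The two resulting vectors are orthonormal, and (23) gives

$$f\cdot\gamma f=R^D\Big\langle\Big|R^{-D}\sum_j\boldsymbol\Phi^j\Big|^2\Big\rangle\ge R^D\big[\xi\cdot\Gamma\xi-\eta(R)\big].$$

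It follows that $\mathbb E(\gamma_1+\gamma_2)/2R^3\ge\omega_R-\eta(R)/R^d$. Since $\eta(R)/R^d\le Cg_T$, this proves Result 2.

We can now recover the order parameter of Ref. [1]. As in that work, give each atom three linear modes, along $x$, $y$ and $z$, and neglect the coupling between orthogonal modes. The Hamiltonian is a sum of three commuting copies of (1), each with its own stiff axis and exchange, and it has the symmetry $U(1)^3$. For small $\delta$, Result 2 gives ground-state ODLRO in all three components $(e^{i\theta_x},e^{i\theta_y},e^{i\theta_z})$. By (15), each condensate oscillates at frequency $E_0$. For softening modes, the last paragraph of Sec. III gives a three-component condensate in the highest state of the perfect crystal, with no exchange.

## V. Conclusion

We have proved that a bcc crystal of anharmonic local modes with resonant dipolar coupling can support a coherently oscillating Bose condensate. Circular modes condense in the perfect crystal, with the explicit fraction (17). With an exchange weaker than every power of the fluctuation parameter, linear modes have three-component ODLRO in the ground state, and circular modes have ODLRO at positive temperature. The induction of Sec. IV uses no sign condition on the coupling between fibres, so it may be useful for other frustrated systems.

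The random exchange is essential to our proof of Result 2. The cases $\epsilon=0$ of that result remain open, and so does the variation of the phase between layers in Result 1. The constants have not been optimized.

Our model assumes a large mode occupation and neglects the nonresonant dipolar terms, which is appropriate when $E_0$ is much larger than the dipolar energy. These conditions differ from the gapless regime fitted to helium in Ref. [1]. The results therefore neither confirm the 35% estimate for helium nor bear on the bcc–hcp energy difference and the fermionic branch proposed there.

## Appendix A: Reflections through atomic planes

We adapt the method of Refs. [10] to the matrix $A$. Fix a stiff axis, and take $T>0$ and $m>0$. The Feynman–Kac formula writes the partition function as an integral over independent Brownian loops $\theta_{\mathbf r}(\tau)$, $0\le\tau\le1/T$, with a positive product measure $d\mathcal W$. For time-independent real two-vectors $\mathbf h_{\mathbf r}$, define

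$$Z(\mathbf h)=\int d\mathcal W\,\exp\Big\{-\int_0^{1/T}\!d\tau\Big[\tfrac12(\mathbf S+\mathbf h)\cdot A(\mathbf S+\mathbf h)-\tfrac12\mathbf S\cdot\hat J\mathbf S+W\Big]\Big\}. \tag{A1}$$

Since $A-\hat J=-J$, the value $Z(0)$ is the partition function up to a constant factor.

Label the atomic planes by $j=2x_\parallel\in\mathbb Z_{2L}$. The reflection $\vartheta$ in plane $j_0$ fixes planes $j_0$ and $j_0+L$, and exchanges the two open halves between them. Condition on the loops in the fixed planes. The terms $\hat J$ and $W$ are reflection symmetric and couple only equal or adjacent planes, so they do not connect the two open halves. The only connecting factor is

$$\exp\int d\tau\sum_{\mathbf r,\mathbf r'}J(\mathbf r-\vartheta\mathbf r')\,(\mathbf S+\mathbf h)_{\mathbf r}\cdot(\mathbf S+\mathbf h)_{\vartheta\mathbf r'}, \tag{A2}$$

where $\mathbf r,\mathbf r'$ run over one open half. Let $X,X'\in(0,L/2)$ be their distances from plane $j_0$. Summing (5) over periodic images gives

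$$J(\mathbf r-\vartheta\mathbf r')=\frac1{L^2}\sum_{\mathbf p\in(2\pi/L)\mathbb Z^2}\frac{2\pi w}Q\,e^{i\mathbf p\cdot(\boldsymbol\rho-\boldsymbol\rho')}\,\frac{e^{-QX}e^{-QX'}+e^{-Q(L/2-X)}e^{-Q(L/2-X')}}{1-e^{-QL}} . \tag{A3}$$

This matrix is positive semidefinite because $w\ge0$. Expanding the exponential shows that (A2) is a positive semidefinite kernel between the loops of one half and the reflected loops of the other. At $\mathbf h=0$ this proves (11).

For general $\mathbf h$, apply the Schwarz inequality first to this kernel and then to the integral over the fixed planes. The result is

$$Z(\mathbf h)^2\le Z(\mathbf h^+)\,Z(\mathbf h^-), \tag{A4}$$

where $\mathbf h^\pm$ is the reflection-symmetric field that equals $\mathbf h$ on the corresponding closed half.

The function $Z$ depends only on the component of $\mathbf h$ in the range of $A$. Since $A\ge0$ and $\mathbf S$ is bounded, $Z$ tends to zero as that component grows, so it attains its maximum.

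Call plane $j$ *defective* if $\mathbf h$ differs on planes $j-1$ and $j+1$, which are unit translates of each other. Choose a maximizer with the fewest defective planes, and suppose that plane $j_0$ is defective. By (A4), both $\mathbf h^+$ and $\mathbf h^-$ are maximizers. Neither has a defect at $j_0$ or $j_0+L$, and every other defect of $\mathbf h$ appears twice in one of them. One of the two therefore has fewer defects than $\mathbf h$, which is a contradiction.

So some maximizer has period one along the axis. By (8) it satisfies $A\mathbf h=0$. Thus $Z(\mathbf h)\le Z(0)$ for all $\mathbf h$, which means that

$$\mathrm{Tr}\,e^{-(K+A\mathbf h\cdot\mathbf S)/T}\le e^{\mathbf h\cdot A\mathbf h/2T}\,\mathrm{Tr}\,e^{-K/T}. \tag{A5}$$

Take $\mathbf h=(bA^{-1}f,0)$ and expand to second order in $b$. The first-order term vanishes by phase symmetry, and the second-order term is (10).

## Appendix B: Selection of the condensate by a weak field

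We prove part (ii) of Result 1 with a trial state, in the spirit of Refs. [19]. Put $X_\alpha=\sum\cos(\theta_{\mathbf r}-\alpha_{\mathbf r})$, and restrict the phase of each of the $2L$ layers to multiples of $2\pi/L$. There are $L^{2L}$ choices of $\alpha$. For every configuration of angles, one of them satisfies

$$X_\alpha\ge L^2\cos(\pi/L)\sum_u|M_u|\ge L^2\cos(\pi/L)\sum_u|M_u|^2 .$$

Jensen's inequality and (16) then give

$$\sum_\alpha\langle e^{X_\alpha/L}\rangle\ge\exp\big[(N/L)(1-8g)\cos(\pi/L)\big].$$

Hence there is one $\alpha$, independent of $b$, for which

$$L\ln\langle e^{X_\alpha/L}\rangle\ge N\Big[(1-8g)\cos\frac\pi L-\frac{\ln L}L\Big]. \tag{B1}$$

Consider the normalized state proportional to $e^{X_\alpha/2L}\Psi$. By convexity of $\beta\mapsto\ln\langle e^{\beta X_\alpha}\rangle$, its mean value of $X_\alpha$ is at least the left side of (B1). By (14), its mean value of $K$ is at most $K_0+UN/8L^2$.

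Let $\langle\cdot\rangle_b$ denote the ground state of $K-bX_\alpha$. Its energy is at least $K_0-b\langle X_\alpha\rangle_b$, and at most the energy of the trial state. Therefore

$$\frac{\langle X_\alpha\rangle_b}N\ge(1-8g)\cos\frac\pi L-\frac{\ln L}L-\frac U{8bL^2}. \tag{B2}$$

Finally,

$$\frac{N_0}N=\Big\langle\Big|\frac1N\sum_{\mathbf r}e^{i(\theta_{\mathbf r}-\alpha_{\mathbf r})}\Big|^2\Big\rangle_b\ge\Big(\frac{\langle X_\alpha\rangle_b}N\Big)^2,$$

and letting $L\to\infty$ gives (17).
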